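\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Conductance of the Lorentz mirror model at low density\\ and its localization limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Lorentz mirror model in a slab, we study the number of trajectories that join the two faces. In a low density regime, and in every dimension $d\ge2$, this number is asymptotically Gaussian and the ratio of its variance to its mean tends to $2/3$, the value predicted by Lefevere and Tasaki. On a two-dimensional cylinder of circumference $n$ with mirror density $p$, where $\log^2(1/p)\le np\le p^{-1/6}$, it converges on the length scale $n/p$ to an explicit death process. This gives the limit law of the localization length.
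\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Ruijgrok--Cohen \cite{RC} in 1988, the mirror model has been a basic lattice example of deterministic motion in a random medium. Rigorous results are scarce, because a ray that revisits a mirror has to obey it again. Kozma--Sidoravicius \cite{KS} bounded the escape probability in the plane from below by a parity argument on cylinders of odd circumference. For even circumference $n$, Li \cite{Li} gave an upper bound on the localization length that is polynomial in $n$. Ryan \cite{Ryan} gave an upper bound of order $p^{-2}$ when the mirror density $p$ is $O(1/n)$. In dimensions $d\ge4$ and at low density, Elboim--Gloria--Hern\'andez \cite{EGH} proved that a single ray is diffusive over very long times.

Transport in the model is measured by the \emph{conductance}, which is the number of trajectories that cross a slab; see Chiffaudel--Lefevere \cite{CL}. Recently Lefevere--Tasaki \cite{LT} predicted, from a hierarchical model and from simulations, that its variance-to-mean ratio tends to the universal value $2/3$. This resembles the factor $1/3$ for shot noise in diffusive conductors \cite{BB} and for the current in the symmetric exclusion process \cite{DDR}. Diffusivity of a single ray does not determine the ratio, since independent rays would give the value $1$. We know of no earlier proof of the $2/3$ law for the mirror model itself in any regime.

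This paper proves the $2/3$ law at low density. It also finds the exact asymptotics of the localization length on cylinders with $np\to\infty$, which lie beyond the range of \cite{Ryan}. We do not settle either question at fixed density: throughout, $p\to0$, and the system size is restricted in terms of $p$.

We now give precise statements. Fix $d\ge2$ and consider the graph $\Z\times(\Z/n\Z)^{d-1}$. Its cross-section has $m=n^{d-1}$ vertices. We call the directions $\pm e_1$ \emph{horizontal} and the others \emph{transversal}, and we call the set of vertices with first coordinate $x$ the \emph{layer} $x$.

A \emph{pairing} is a perfect matching of the $2d$ directions $\pm e_1,\dots,\pm e_d$. The trivial pairing $\iota$ matches opposite directions. Fix a probability measure $\mu$ on nontrivial pairings that is invariant under signed permutations of the coordinates. Independently for each vertex $v$, let $\omega_v$ equal $\iota$ with probability $1-p$, and let it be sampled from $\mu$ otherwise. Joining the edges at $v$ according to $\omega_v$ splits the graph into trajectories. For $d=2$ there is only one choice of $\mu$, and this is the usual model with the two mirror orientations equally likely.

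Let $r$ be the probability that $\omega_v$ does not match $e_1$ with $-e_1$. It is a fixed positive multiple of $p$, and $r=p$ when $d=2$. Denote by $N_L$ the number of trajectories in the slab of layers $1,\dots,L$ that join its left face to its right face, and set
\[
s=rL/2 .
\]
Thus $s$ is the length of the slab in units of the mean distance between reflections.

\begin{thm}\label{thm:main}
Let $p\to0$, and assume that $np\ge\log^2(1/p)$ and $1\le s\le p^{-1/10}$. Then
\[
\E N_L=\frac ms\bigl(1+O(s^{-1})\bigr),\qquad
\Var N_L=\frac23\cdot\frac ms\bigl(1+O(s^{-1})\bigr),
\]
with constants that depend only on $d$ and $\mu$. If also $s\to\infty$, then $\Var N_L/\E N_L\to2/3$, and $(N_L-\E N_L)/\sqrt{\Var N_L}$ converges in law to a standard Gaussian.
\end{thm}

There is no upper bound on $n$ here, so the theorem covers cubes as well as arbitrarily wide slabs. The limit $2/3$ depends neither on $d$ nor on $\mu$.

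Our second result concerns much longer slabs in dimension two, where $N_L$ is of order one. Let $(\cN_\tau)_{\tau>0}$ be the Markov chain on nonnegative integers of a given parity that jumps from $k$ to $k-2$ at rate $\binom k2$ and starts from infinity; see Section \ref{ssec:death}. Define the \emph{localization length}
\[
\ell=\min\{L:N_L\le1\}.
\]
One always has $N_L\equiv n\pmod 2$. Hence, for even $n$, the number $\ell$ is the first length at which the slab becomes opaque.

\begin{thm}\label{thm:loc}
Let $d=2$ and $p\to0$. Assume that $n$ has fixed parity and $\log^2(1/p)\le np\le p^{-1/6}$. Set $\Xi=2n/p$. Then $(N_{\lfloor\tau\Xi\rfloor})_{\tau>0}$ converges to $(\cN_\tau)_{\tau>0}$, of the same parity as $n$, in finite-dimensional distributions and with all moments. Moreover,
\[
\frac{\ell}{\Xi}\ \longrightarrow\sum_{\substack{k\ge2\\ k\equiv n\ (\mathrm{mod}\ 2)}}\binom k2^{-1}E_k
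\]
in law and with all moments, where the $E_k$ are independent standard exponential variables. In particular, for even $n$,
\[
\E\,\ell\sim(4\log2)\,\frac np .
\]
\end{thm}

By rotation invariance, a given incoming ray crosses the slab with probability $\E N_L/n$. Theorem \ref{thm:loc} therefore also gives the exact asymptotics of this escape probability on the scale $n/p$.

Both proofs express a collective quantity through a bounded number of rays, which can then be compared with random walks. Such comparisons go back to Gallavotti's work on the Lorentz gas \cite{Gal}. For Theorem \ref{thm:main} we reveal the medium from left to right and write each conditional variance as an average over two partly resampled copies of the medium. This device is familiar from the proof of the Efron--Stein inequality, cf.\ \cite{Cha}. For Theorem \ref{thm:loc} we follow the connectivity pattern on the right face as the slab grows, as in \cite{Ryan}. The crossing trajectories annihilate in pairs, and we show that their endpoints become uniformly distributed between annihilations.

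Section \ref{sec:prelim} collects elementary facts and Section \ref{sec:coupling} contains the comparison with random walks. Theorem \ref{thm:main} is proved in Section \ref{sec:variance}, and Theorem \ref{thm:loc} in Sections \ref{sec:annihilation} and \ref{sec:limit}.

\section{Preliminaries}\label{sec:prelim}

Here we fix notation and record the standard facts used later.

\subsection{Notation}
Put $\lambda=\log(1/p)$. We always assume that $p$ is small and $np\ge\lambda^2$. The positive constants $c,C$ depend only on $d$ and $\mu$, unless stated otherwise. A quantity is \emph{negligible} if it is $O(e^{-c\lambda^2})$. Multiplication by a fixed power of $1/p$ preserves this property. A \emph{line} is a lattice line parallel to a coordinate axis; transversal lines are cycles of length $n$. By the symmetry of $\mu$, two given perpendicular directions are matched by $\omega_v$ with probability $r/(2d-2)$.

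\subsection{The free ray}
The \emph{free ray} is the Markov chain in which $\omega_v$ is resampled at every visit. At each vertex it goes straight with probability $1-r$, and otherwise it turns into a uniformly chosen perpendicular direction. Set $b=r/(2-r)$.

\begin{lem}\label{lem:free}
{\rm (i)} A free ray that enters a slab of $j$ layers crosses it with probability $T_j=(1+bj)^{-1}$.

{\rm (ii)} In the slab of layers $1,\dots,L$, a free ray that leaves layer $x$ in direction $e_1$ exits on the right with probability $\phi_x=(1+bx)/(1+bL)$.

{\rm (iii)} From any starting point, the probability that a free ray stays in this slab for more than $(1+s)^2\lambda^2/p$ steps is negligible.
\end{lem}

\begin{proof}
A ray that turns in a layer later leaves that layer to the left or to the right with equal probabilities. Hence $T_1=1-r/2$. Summing over repeated reflections gives
\[
T_{i+j}=\frac{T_iT_j}{1-(1-T_i)(1-T_j)},\qquad \phi_x=\frac{T_{L-x}}{1-(1-T_{L-x})(1-T_x)}.
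\]
The first relation says that $T_j^{-1}-1$ is additive in $j$, which proves (i) and then (ii).

After the first horizontal run, the successive horizontal runs have independent geometric lengths of mean $1/r$ and independent symmetric signs. They are separated by transversal stretches of mean duration $O(1/r)$. By the central limit theorem, the ray exits within $C(1+s)^2/p$ steps with probability at least $1/2$, wherever it starts. Iterating this bound gives (iii).
\end{proof}

\subsection{A martingale central limit theorem}\label{ssec:clt}
We use the following special case of \cite[Corollary 3.1]{HH} and the remarks after it. Consider a sequence of finite martingales that start from $0$, have uniformly bounded increments, and have terminal variances $\sigma^2\to\infty$. Suppose that the sum of the conditional variances of the increments, divided by $\sigma^2$, tends to $1$ in probability. Then the terminal value divided by $\sigma$ converges in law to a standard Gaussian.

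\subsection{The death process}\label{ssec:death}
Let $\cL f(k)=\binom k2\bigl(f(k-2)-f(k)\bigr)$. For $k\ge0$ of the chosen parity, set
\[
S_k=\sum_{j\in\{k+2,\,k+4,\,\dots\}}\binom j2^{-1}E_j,\qquad \cN_\tau=\min\{k:S_k\le\tau\}.
\]
This is the construction used for the number of blocks in Kingman's coalescent \cite{Kin}, with jumps of size two. The chain with generator $\cL$ started from $k$ has the law of $\tau\mapsto\cN_{S_k+\tau}$. Since $S_k\to0$ almost surely, this chain converges to $\cN$ as $k\to\infty$.

\begin{rmk}
We have $\E S_k=k^{-1}+O(k^{-2})$ and $\Var S_k\sim\frac23k^{-3}$. Lyapunov's theorem and the identity $\{\cN_\tau\le k\}=\{S_k\le\tau\}$ show that $\sqrt\tau\,(\cN_\tau-\tau^{-1})$ converges, as $\tau\to0$, to a centred Gaussian of variance $2/3$. So the constant of Theorem \ref{thm:main} reappears at the short end of the range of Theorem \ref{thm:loc}.
\end{rmk}

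\section{Coupling of rays}\label{sec:coupling}

In this section we compare finitely many rays, which may move in different but correlated environments, with free rays.

Consider at most four environments $\omega^1,\omega^2,\dots$ in the slab of layers $1,\dots,L$. Each of them has the law of $\omega$, and the tuples $(\omega^1_v,\omega^2_v,\dots)$ are independent for different $v$. Choose one or two \emph{roots}, which are vertices that do not lie on a common line. From each root, and in each direction, launch a ray in some of the environments. Rays stop when they leave the slab. A root may lie in layer $0$, in which case only the direction $e_1$ is used.

Rays that start along the same edge travel as a \emph{bundle}, and a bundle splits when the environments send its members in different directions. In the \emph{ideal evolution}, every arrival of a bundle at a vertex uses a fresh sample of the tuple at that vertex. Each ray is then a free ray, and distinct bundles evolve independently.

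\begin{lem}\label{lem:coupling}
The true and the ideal evolutions can be coupled so that, outside an event of probability at most
\[
\varepsilon:=Cp\,(1+s)^4\lambda^4,
\]
they coincide and no ray arrives at a root.
\end{lem}

\begin{proof}
Run the ideal evolution one step at a time. Define the true environments at a vertex by the sample used at the first visit to it, and sample them independently at unvisited vertices. They then have the correct joint law.

Call a sample \emph{active} if one of its pairings is nontrivial. This has probability at most $4p$. At the start, \emph{mark} all lines through the roots. After each active sample, mark all lines through the vertex where it occurred. Rays therefore travel only along marked lines. Declare a \emph{failure} in either of the following cases:
\begin{itemize}
\item[(a)] an active sample occurs at a vertex that lies on an already marked line other than the line of arrival;
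\item[(b)] a ray makes at least $n/2-1$ consecutive steps along one transversal line.
\end{itemize}

Suppose that there is no failure. By (a), a line can be entered only at the vertex where it was first marked. From that vertex at most one bundle moves along it in each direction, and by (b) these two bundles neither meet nor return. So no ray arrives at a root, and no vertex is reached twice along the same line.

Now suppose that a vertex $w$ is reached first along a line $l_1$ and later along another line $l_2$. The second sample is inactive, because $l_1$ is marked. If the first sample were active, then $l_2$ would be first marked at $w$, and all rays on $l_2$ would move away from $w$. Hence both samples are trivial, and the two evolutions coincide.

It remains to bound the probability of failure. By Lemma \ref{lem:free}(iii) and a binomial tail bound, the number of active samples is at most $K=C(1+s)^2\lambda^2$, except with negligible probability. As long as this bound holds, at most $d(K+2)$ lines are marked. Until the first failure, each ordered pair of marked lines accounts for at most one arrival along the first line at a vertex of the second. Each such arrival is active with conditional probability at most $4p$. Thus (a) has probability $O(pK^2)$. Finally, there are $O(K)$ straight runs, and each of them causes (b) with probability at most $Ce^{-rn/2}$, which is negligible.
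\end{proof}

\section{The $2/3$ law}\label{sec:variance}

We now prove Theorem \ref{thm:main}. Write $N=N_L$. Note that $bL=s(1+O(p))$, and that our assumption on $s$ gives
\begin{equation}\label{eq:eps}
s^4\varepsilon=O(p^{1/5}\lambda^4)\to0 .
\end{equation}

\subsection{The mean}
Apply Lemma \ref{lem:coupling} to each of the $m$ incoming rays separately. By Lemma \ref{lem:free}(i),
\[
\E N=m\bigl(T_L+O(\varepsilon)\bigr)=\frac ms\bigl(1+O(s^{-1})\bigr).
\]

\subsection{Two replicas}
Give the vertices independent labels $U_v$, uniform on $[0,1]$. Order the vertices of the slab by layer, and within a layer by label. Let $\cF_v$ be generated by all the labels and by the pairings at the vertices that precede $v$.

For a pairing $\sigma$, let $\Delta_v^\sigma$ be the value of $N$ with $\omega_v$ replaced by $\sigma$, minus its value with $\omega_v$ replaced by $\iota$. Then $|\Delta_v^\sigma|\le d$. Revealing the pairings in the above order gives a martingale from $\E N$ to $N$ with bounded increments. The conditional variance of its increment at $v$ is
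\begin{equation}\label{eq:Vv}
V_v=p\int\bigl(\E[\Delta_v^\sigma\mid\cF_v]\bigr)^2\mu(d\sigma)+O(p^2),
\end{equation}
and $\Var N=\sum_v\E V_v$.

Let $v$ lie in layer $x$, and condition on $U_v=u$. Then
\begin{equation}\label{eq:replica}
\E\bigl(\E[\Delta_v^\sigma\mid\cF_v]\bigr)^2=\E\bigl[\Delta_v^\sigma(\omega)\,\Delta_v^\sigma(\omega')\bigr],
\end{equation}
where the pairs $(\omega_w,\omega'_w)$ are independent over $w$ and are distributed as follows. To the left of layer $x$ the two pairings are equal. To the right of it they are independent. In layer $x$ they are equal with probability $u$ and independent otherwise.

\subsection{The contribution of one vertex}

\begin{prop}\label{prop:vertex}
For $v$ in layer $x$, put $\rho=T_{x-1}$ and $\phi=\phi_x$. Then
\[
\E V_v=r\phi^4\rho^2+O(p\phi^4\rho^3)+O(p\varepsilon).
\]
\end{prop}

\begin{proof}
Launch rays from $v$ in all $2d$ directions, in both environments of \eqref{eq:replica}. Let $\chi_e$ and $\chi'_e$ be the indicators that the two rays launched in direction $e$ exit on the right. Suppose that no ray returns to $v$. A pair $\{e,f\}$ of the pairing at $v$ then contributes $\chi_e+\chi_f-2\chi_e\chi_f$ to $N$. The linear terms have the same sum for every pairing, so
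\[
\Delta_v^\sigma(\omega)=-2Q_\sigma(\chi),\qquad
Q_\sigma(y):=\sum_{\{e,f\}\in\sigma}y_ey_f-\sum_{\{e,f\}\in\iota}y_ey_f .
\]
For the same reason $Q_\sigma(1-y)=Q_\sigma(y)$. By Lemma \ref{lem:coupling} we may evaluate \eqref{eq:replica} in the ideal evolution, at a cost of $O(\varepsilon)$. There the pairs $(\chi_e,\chi'_e)$ are independent for different $e$.

Let $\xi_e$ be the indicator that the first ray launched in direction $e$ exits on the left without ever stepping from layer $x$ to layer $x+1$. Define $\xi'_e$ in the same way for the second ray. A ray that does take this step exits on the right with probability $\phi$. If two rays take it in one bundle, they see independent pairings, and they can stay together after a turn only by turning at the same vertex, which has probability $O(p)$. Up to an event of probability $O(p)$, we can therefore write
\[
\chi_e=(1-\xi_e)\beta_e,\qquad \chi'_e=(1-\xi'_e)\beta'_e,
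\]
where all the $\beta_e,\beta'_e$ are Bernoulli$(\phi)$ variables, independent of each other and of $\xi,\xi'$. Hence \eqref{eq:replica} equals
\begin{equation}\label{eq:QQ}
4\phi^4\,\E\bigl[Q_\sigma(\xi)Q_\sigma(\xi')\bigr]+O(\varepsilon).
\end{equation}

We next compute the moments of $\xi$. A bundle that leaves layer $x$ to the left stays together until it exits the slab, which happens with probability $\rho$, or returns to layer $x$. If it returns, it passes straight through layer $x$ with probability $1-O(p)$. Two rays that have separated evolve independently. Since $p=O(\rho)$, it follows that
\begin{equation}\label{eq:moments}
\E\xi_e=\E\xi'_e=O(\rho),\qquad \E[\xi_e\xi'_e]=g_e\rho+O(\rho^2+p).
\end{equation}
Here $g_e$ is the probability that the bundle launched in direction $e$ first leaves layer $x$ to the left and does so without having split. Clearly $g_{e_1}=0$ and $g_{-e_1}=1$.

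For a bundle moving transversally in layer $x$, each step produces a turn at a shared pairing with probability $ur$. It produces a turn of exactly one ray with probability $2(1-u)r+O(r^2)$, and any other kind of turn with probability $O(r^2)$. Of the $2d-2$ directions available at a turn, one points left, one points right, and $2d-4$ are transversal. So for transversal $e$ we have $g_e=w+O(p)$, where
\[
w=\frac u{2-u}\cdot\frac{1+(2d-4)w}{2d-2},\qquad\text{that is,}\qquad w=\frac u{4d-4-(4d-6)u}.
\]

Expand the product in \eqref{eq:QQ}. By \eqref{eq:moments} and independence, a term that involves at least three distinct directions is $O(\rho^3)$. The remaining terms give
\[
\E\bigl[Q_\sigma(\xi)Q_\sigma(\xi')\bigr]=\rho^2\sum_{\{e,f\}\in\sigma\triangle\iota}g_eg_f+O(\rho^3+p).
\]
Integrate this against $p\,\mu(d\sigma)$. Each perpendicular pair receives weight $r/(2d-2)$, and each opposite pair receives weight $r$. There are $2d-2$ perpendicular pairs that contain $-e_1$, there are $(2d-2)(d-2)$ perpendicular transversal pairs, and there are $d-1$ opposite transversal pairs. Therefore
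\[
p\int\sum_{\{e,f\}\in\sigma\triangle\iota}g_eg_f\ \mu(d\sigma)=r\bigl(w+(2d-3)w^2\bigr)+O(p^2).
\]
It remains to average over $u$. The expression in parentheses is a derivative, and
\[
\int_0^1\bigl(w+(2d-3)w^2\bigr)du=\left[\frac{u^2}{2\bigl(4d-4-(4d-6)u\bigr)}\right]_0^1=\frac14 .
\]
Together with \eqref{eq:Vv} and \eqref{eq:QQ}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We have $r=2b(1+O(p))$ and $\rho=(1+O(p))/(1+bx)$. Summing Proposition \ref{prop:vertex} over the slab and using \eqref{eq:eps}, we get
\[
\Var N=m\sum_{x=1}^L\frac{2b(1+bx)^2+O\bigl(p(1+bx)\bigr)}{(1+bL)^4}+O(ms\varepsilon)
=\frac23\cdot\frac ms\bigl(1+O(s^{-1})\bigr).
\]

Now let $s\to\infty$. Since $m/s\to\infty$, Section \ref{ssec:clt} reduces the Gaussian limit to showing that $V=\sum_vV_v$ satisfies $V/\E V\to1$ in probability.

Take vertices $v,v'$ that do not lie on a common line, and condition on $U_v$ and $U_{v'}$. Obtain $\omega^1,\omega^2$ from $\omega$ by independently resampling the vertices that do not precede $v$. Obtain $\omega^3,\omega^4$ in the same way from $v'$. The expected product of the two squared conditional expectations in \eqref{eq:Vv} is then
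\[
\E\bigl[\Delta_v^\sigma(\omega^1)\Delta_v^\sigma(\omega^2)\Delta_{v'}^{\sigma'}(\omega^3)\Delta_{v'}^{\sigma'}(\omega^4)\bigr].
\]
These environments satisfy the assumptions of Lemma \ref{lem:coupling}. In the ideal evolution, the rays from $v$ are independent of those from $v'$. As $U_v$ and $U_{v'}$ are also independent, we obtain $\operatorname{Cov}(V_v,V_{v'})=O(p^2\varepsilon)$.

The pairs on a common line form a fraction $O(p)$ of all pairs, and $V_v=O(p)$ always. Hence $\Var V=O((mLp)^2\varepsilon)=O(m^2s^2\varepsilon)$. By \eqref{eq:eps}, $\Var V/(\E V)^2=O(s^4\varepsilon)\to0$. \qed

\section{Annihilation on a cylinder}\label{sec:annihilation}

From now on we work under the assumptions of Theorem \ref{thm:loc}. The aim of this section is to estimate the rate at which $N_L$ decreases. Set
\[
D=\lceil n\lambda^2\rceil,\qquad h=D/\Xi,\qquad \delta=p\,(np)^4\lambda^{12}.
\]
Since $np\le p^{-1/6}$, we have
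\begin{equation}\label{eq:small}
h\asymp p\lambda^2,\qquad p^2\delta=o(\Xi^{-1}),\qquad p^3=o(\Xi^{-1}).
\end{equation}

\subsection{The boundary state}
Layers are now columns, and horizontal lines are rows. The trajectories in columns $1,\dots,x$ define a partial matching of the $n$ rows at the right face. We call it the \emph{state} at $x$. The unmatched rows, or \emph{defects}, are those joined to the left face, and there are $N_x$ of them. The states form a Markov chain. All estimates below are conditional on the state at $x$, and they are uniform in that state.

Add $y$ further columns, and follow the ray that enters them from a defect $i$. If it comes back to column $x$ along a matched row, it re-enters along the partner of that row. If it comes back along another defect, we say that both defects have \emph{died} by column $x+y$. Otherwise it reaches the new right face and becomes a defect of the state at $x+y$. Let $\theta_i$ be the probability that $i$ dies by column $x+2D$.

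\begin{lem}\label{lem:mixing}
{\rm (i)} For every defect $i$ we have $\theta_i\le CN_x\delta$.

{\rm (ii)} Let $i\ne j$ be defects and $D\le y\le2D$. There is a coupling with two independent uniform elements $Z,Z'$ of $\Z/n\Z$ such that, with probability at least $1-\theta_i-\theta_j-C\delta$, both defects survive to column $x+y$ and occupy the rows $Z,Z'$.
\end{lem}

\begin{proof}
In the ideal evolution, let the rays be free, and let them re-enter at column $x$ according to the state. Along a defect row, let an ideal ray simply reverse, so that it never dies. Its horizontal motion is then that of a free ray folded at the boundary. By Lemma \ref{lem:free}(iii), it reaches the right face after at most $K=C(Dp)^2\lambda^2$ turns, except with negligible probability. Note that $pK^2=O(\delta)$.

Repeat the proof of Lemma \ref{lem:coupling}, regarding two matched rows as a single line that bends at column $x$. Two lines now meet in at most two vertices, which only changes constants.

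For (i), mark all defect rows at the start. Failure then has probability $O(pK(K+N_x))$ plus a negligible term. Without a failure the ray never turns into a defect row, so it does not die.

For (ii), mark only the rows $i$ and $j$. Outside an event of probability $O(\delta)$, the two true rays agree with two independent ideal rays up to their exit or death. It remains to show that the exit row of an ideal ray is uniform up to a negligible error in total variation.

Put $J=\lceil(np)^2\lambda^2\rceil$. By Bernstein's inequality for sums of geometric variables, an excursion from column $x$ travels a distance $D$ within $J+1$ horizontal runs with probability at most
\[
C\exp\bigl(-c\min\{(Dp)^2/J,\ Dp\}\bigr).
\]
This is negligible, and there are at most $K+1$ excursions. So we may assume that the last excursion contains at least $J$ vertical runs.

The vertical displacements are independent of each other and of the horizontal motion. Each is a geometric variable of mean $1/p$ with a symmetric sign. At a nonzero frequency $\vartheta$ of $\Z/n\Z$, its Fourier transform has modulus at most
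\[
\frac p{|1-(1-p)e^{\sqrt{-1}\,\vartheta}|}=\Bigl(1+\frac{4(1-p)}{p^2}\sin^2\frac\vartheta2\Bigr)^{-1/2}\le e^{-c/(np)^2}.
\]
Condition on the horizontal motion and on the earlier excursions. The exit row is then within $ne^{-cJ/(np)^2}$ of uniform, and this is negligible.
\end{proof}

\subsection{The annihilation rate}

\begin{prop}\label{prop:pair}
Let $i\ne j$ be defects at $x$, and let $D\le y<2D$. The probability that both survive to column $x+y$ and are joined to each other when the next column is added equals
\[
\frac{1+o(1)}\Xi+O\bigl(p^2(\theta_i+\theta_j)\bigr).
\]
\end{prop}

\begin{proof}
Condition on the state at $x+y$, and let the two defects occupy rows $z\ne z'$. They can be joined only if the new column has mirrors in both of these rows. With $k\in\{1,\dots,n-1\}$ congruent to $z'-z$, the probability that a single vertical run joins them is
\[
a(k)=\frac{p^2}4\Bigl((1-p)^{k-1}+(1-p)^{n-k-1}\Bigr).
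\]

In any other connection, the ray from $z$ is first sent back along a matched row, and it then meets a mirror on returning along the partner row. The partner row is distinct from the three rows already used. It therefore carries a mirror with conditional probability at most $p$. So the probability of joining is $a(k)+O(p^3)$.

Set $a(0)=0$. We have $0\le a(k)\le p^2$ and
\[
\frac1n\sum_{k=0}^{n-1}a(k)=\frac p{2n}\bigl(1-(1-p)^{n-1}\bigr)=\frac{1+o(1)}\Xi .
\]
The claim now follows from Lemma \ref{lem:mixing}(ii) and \eqref{eq:small}.
\end{proof}

\subsection{Coming down from infinity}

\begin{lem}\label{lem:moments}
For every $\tau>0$ and every integer $q\ge1$, uniformly in the state at $x$,
\[
\limsup_{p\to0}\ \E N_{x+\lfloor\tau\Xi\rfloor}^{\,q}\le C_q(1+\tau^{-q}).
\]
\end{lem}

\begin{proof}
Write $N=N_x$ and $\eta=(np\lambda)^{-1}$. Then $p^2\eta=o(\Xi^{-1})$ and $\eta\ge hp^{-1/2}$. Let $G$ be the set of defects with $\theta_i<\eta$. For $i\in G$, sum Proposition \ref{prop:pair} over $j\in G\setminus\{i\}$ and over $y$. The events are disjoint, so $\theta_i\ge(|G|-1)h/2$.

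Either $|G|\ge(N+1)/2$, or at least $N/2$ defects lie outside $G$. In both cases
\[
N-\E N_{x+2D}=\sum_i\theta_i\ge\frac h8\,N\min\{N-1,\ p^{-1/2}\}.
\]
Since $N_{x+2D}^q\le N^{q-1}N_{x+2D}$, for every $1\le R\le p^{-1/2}$ we obtain
\[
\E N_{x+2D}^q\le\Bigl(1-\frac{hR}8\Bigr)N^q+\frac{hR}8(R+1)^q .
\]
Iterating gives
\begin{equation}\label{eq:iterate}
\E N^q_{x+2Dl}\le e^{-hRl/8}\,\E N_x^q+(R+1)^q,\qquad l\ge0.
\end{equation}

Apply \eqref{eq:iterate} first with $R=p^{-1/2}$ and $N_x\le n$. After $o(\Xi)$ columns, the $q$th moment is at most $2(R+1)^q$. Now halve $R$ repeatedly. At each stage, $C_q\Xi/R$ further columns restore the bound $2(R+1)^q$ for the new value of $R$. These lengths form a geometric series. Stopping when $R$ is a sufficiently large multiple of $1+\tau^{-1}$, and using that $N_L$ is nonincreasing, proves the lemma.
\end{proof}

\section{Limit to the death process}\label{sec:limit}

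We first identify the evolution of a bounded number of defects, and then let that number grow.

\subsection{Finitely many defects}

\begin{prop}\label{prop:finite}
Fix $R$ and a function $f$ on $\{0,\dots,R\}$. Uniformly over states with $N_x\le R$, and over $\tau$ in compact subsets of $(0,\infty)$,
\[
\E f(N_{x+\lfloor\tau\Xi\rfloor})=e^{\tau\cL}f(N_x)+o(1).
\]
\end{prop}

\begin{proof}
Constants in this proof may depend on $R$ and $f$. Let $z\ge x+D$, and condition on a state at $z-D$ with $k\le R$ defects. By Lemma \ref{lem:mixing}(i), $\P(N_z\ne k)=O(\delta)$.

A defect can die in a new column only if that column has a mirror in its row. Hence
\[
\P(N_z\ne k,\ N_{z+1}\ne N_z)=O(\delta p^2),\qquad \P(N_{z+1}\le N_z-4)=O(p^4).
\]
Both probabilities are $o(\Xi^{-1})$ by \eqref{eq:small}. Summing Proposition \ref{prop:pair} over the pairs of defects then gives
\[
\P(N_z=k,\ N_{z+1}=k-2)=\binom k2\Xi^{-1}+o(\Xi^{-1}).
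\]
Consequently, uniformly over bounded sets of functions $g$,
\[
\E\bigl[g(N_{z+1})-g(N_z)\bigr]=\Xi^{-1}\,\E\,\cL g(N_z)+o(\Xi^{-1}).
\]

Put $z_*=x+\lfloor\tau\Xi\rfloor$ and $g_z=e^{(z_*-z)\cL/\Xi}f$. Then $\E[g_{z+1}(N_{z+1})-g_z(N_z)]=o(\Xi^{-1})$ for $x+D\le z<z_*$. The first $D$ columns change $\E g_z(N_z)$ by $O(\delta+h)=o(1)$. Summing over $z$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}
Fix $R\ge12$, and let $\zeta$ be the first column with $N_\zeta\le R$. By Lemma \ref{lem:moments} and Markov's inequality,
\begin{equation}\label{eq:zeta}
\limsup_{p\to0}\P(\zeta>\tau\Xi)\le C(1+\tau^{-1})/R,\qquad\tau>0.
\end{equation}

We claim that the process does not jump far below $R$ at this time. From a state with $k>R$ defects, losing at least half of them in one column requires mirrors in at least $k/2$ of their rows. This has probability at most $2^kp^{k/2}\le Cp^6$. Since $\Xi\le p^{-3}$, such a jump occurs within any fixed multiple of $\Xi$ columns with probability $o(1)$. Outside this event and the event in \eqref{eq:zeta}, we have $R/2<N_\zeta\le R$.

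By the strong Markov property and Proposition \ref{prop:finite}, the rescaled process after $\zeta$ is asymptotically the chain with generator $\cL$ started from $N_\zeta$. Let $p\to0$ and then $R\to\infty$. By \eqref{eq:zeta}, $\zeta/\Xi\to0$ in probability, while $N_\zeta\to\infty$ and $N_\zeta\equiv n\pmod 2$. Section \ref{ssec:death} now gives convergence of the finite-dimensional distributions to those of $\cN$. Lemma \ref{lem:moments} gives convergence of all moments.

Since $\{\ell\le L\}=\{N_L\le1\}$, the ratio $\ell/\Xi$ converges in law to $S_0$ for even $n$ and to $S_1$ for odd $n$. By Lemma \ref{lem:moments} and Proposition \ref{prop:finite}, from any state the number of defects falls to at most one within $\lceil 2\Xi\rceil$ columns with probability at least $c$. So $\ell/\Xi$ has uniformly exponential tails, and its moments converge as well. Finally,
\[
\E S_0=\sum_{j\ge1}\frac1{j(2j-1)}=2\log2,
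\]
which gives $\E\,\ell\sim(4\log2)\,n/p$ for even $n$. \qed

\begin{rmk}
The exponents $1/10$ and $1/6$ have not been optimized. Some restriction of this kind is inherent in our method, which needs a few rays to avoid meeting any mirror twice. Some restriction is also expected for the asymptotics $\ell\asymp n/p$ itself, because at fixed $p$ the planar conductivity is predicted to grow logarithmically with the scale \cite{NSSO, LT}. The $2/3$ law is predicted to persist at fixed $p$, but that case is not proved here.
\end{rmk}

\end{document}
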